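\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\Pm}{\underline{\Pi}}

\begin{document}
\title{The Limits of Data Provision to an Informed Seller}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A monopoly seller has private information about a buyer with many possible values. A designer offers her a menu of signals. We show that her information can destroy the surplus triangle of price discrimination. In every market in which data could give the buyer almost the entire surplus, there is private information, itself almost worthless for pricing, under which every menu leaves him almost nothing. This remains true if signals can be sold or subsidized. We also find the exact order of the loss. Among markets with $n$ values in which the first-best buyer surplus is at least a fixed share of the efficient surplus, the worst-case fraction of it that can be implemented is $\Theta(1/\log^* n)$. This order is attained by a menu that depends neither on the distribution of values nor on what the seller knows.
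\end{abstract}

\section{Introduction}

Online sellers set prices with the help of consumer data, and much of that data reaches them through a platform or under the rules of a regulator. Whoever controls this channel can shape the division of the gains from trade. Bergemann, Brooks, and Morris (2015) show how much is possible when the seller has no information of her own: suitable data makes trade efficient and gives the buyer everything above the profit from a uniform price.

Sellers usually do have information of their own, and a policy designed for one seller can be exploited by another. Ichihashi and Smolin (2025) study this problem by letting a designer offer a menu of signals to a seller whose belief about the buyer is private. They solve the case of two values. With more values the seller's type is multidimensional, and they leave the implementable set uncharacterized. A basic question therefore remains. How much of the buyer's first-best surplus survives the seller's private information?

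Our first main result is that almost none of it need survive. Take any market in which a uniform price earns a sufficiently small share of the efficient surplus. These are the markets in which data promises the buyer the most. We construct private information under which the seller still earns at most a share $\varepsilon$ without data, so that a designer who observed her belief could give the buyer a share $1-\varepsilon$. When the belief is private, no menu gives the buyer more than a share $\varepsilon$. The surplus triangle collapses onto the side on which the buyer gets nothing. Fees and subsidies for data do not prevent this.

The proof uses a chain of seller types. We show that a signal that secures discounts for the buyers of one type must also identify certain rare buyers, and that a better-informed type can use it to identify her typical buyers. As a result, each type's profit is nearly as large as the \emph{total} surplus generated by the next, less-informed type. Profit is bounded, so most types in a long chain generate almost no buyer surplus.

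Our second main result is a matching guarantee. We construct a menu that depends only on the $n$ possible values. Whenever the first-best buyer surplus is at least a fixed share of the efficient surplus, this menu delivers a fraction of it of order $1/\log^* n$. Here $\log^*$ is the iterated logarithm, which is at most $5$ for $n\le 2^{65536}$. The menu asks the seller for a forecast, rewards accuracy with information, and uses the forecast to hide high-value buyers among lower-value ones. If the seller's profit share without data is small relative to $1/\log n$, a version of the menu delivers almost the entire first best.

Together, these results determine the worst case of the many-value problem up to constant factors. No guarantee holds uniformly over markets, but the best guarantee declines more slowly than the reciprocal of any fixed iterate of the logarithm.

\paragraph*{Related Literature}
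The closest paper is Ichihashi and Smolin (2025), whose model we use. For two values, they show that every menu can be replaced by a public signal. For many values, the arXiv version (Section 4.4) gives an example in which menus do better than public signals, and conditions under which exact efficiency requires seller rents or full information. Those results do not bound what the buyer can obtain when efficiency is sacrificed. Ours cover all menus and all outcomes.

Other papers introduce different frictions into market segmentation. Cummings et al.\ (2020) limit the designer's knowledge of the buyer. Arieli et al.\ (2024) let the seller's cost be unknown and bound the designer's regret by $1/e$ times the first-best buyer surplus at zero cost. Deng et al.\ (2026) give a linear programming description of the outcomes of segmentation when the cost is private and has a known distribution. In our setting the private information concerns demand, so the same signal creates different segments for different types.

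We also contribute to the study of persuasion with a privately informed receiver. Kolotilin et al.\ (2017) and Guo and Shmaya (2019) give conditions under which screening is unnecessary, and Candogan and Strack (2023) show that it can be valuable with more than two actions. Priced menus of signals are studied by Bergemann, Bonatti, and Smolin (2018) and Yang (2022). We measure how far the best menu can fall short of the benchmark with an observable type.

Our menus combine the truth-or-noise signals of Lewis and Sappington (1994) with the pseudospherical scoring rule (see Gneiting and Raftery, 2007). Our negative result sums a bounded quantity over rapidly growing scales, an idea familiar from the regularity lemma of Szemer\'edi (1978). Bounds involving $\log^*$ also arise in private learning (Bun et al., 2015).

\section{Model}

A seller has one good, and a buyer has a value in $V=\{v_1,\dots,v_n\}$, where $0<v_1<\dots<v_n$ and $n\ge2$. The seller privately knows her type $\theta\in\Delta(V)$, which is drawn from a distribution $F$. The value is then drawn from $\theta$. We call $\mu=\E[\theta]$ the \emph{aggregate market}.

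A \emph{signal} assigns to each value a distribution over realizations. The designer posts a \emph{menu} of signals. The seller picks one, observes its realization, and sets a price. The buyer purchases if his value is at least the price. In an \emph{equilibrium}, each type chooses her signal and prices optimally, possibly at random. We write $U$ for expected buyer surplus and $\Pi$ for expected sales revenue, which we call profit. The pair $(U,\Pi)$ is \emph{implementable} if it arises in an equilibrium of some menu.

In a \emph{priced menu}, each signal also carries a fee, positive or negative, which the seller pays to the designer. The seller then maximizes profit net of the fee.

For a nonnegative measure $\sigma$ on $V$, define the efficient surplus and the uniform-price profit by
\[
W(\sigma)=\sum_v v\,\sigma(v),\qquad R(\sigma)=\max_p\; p\,\sigma(\{v\ge p\}).
\]
Let $\Wb=\E[W(\theta)]=W(\mu)$, $\Pm=\E[R(\theta)]$, and $G=\Wb-\Pm$. Finally, let $\tow(0)=1$ and $\tow(k+1)=2^{\tow(k)}$, and let $\log^*x$ be the least $k\ge0$ with $\tow(k)\ge x$.

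\subsection{Discussion of Modeling Assumptions}

\paragraph{Powers of the Designer.} Our negative result allows the designer to know $F$, charge fees, and select the equilibrium. Our positive results use no knowledge of $F$ and no fees, and hold for every optimal choice of the seller.

\paragraph{Fees.} A fee depends on the chosen signal but not on the realized value. Buyer surplus means surplus from trade and includes no rebate of fees.

\section{Surplus Set with Many Values}

We first recall the benchmark with an observable type. We then show how far the implementable set can shrink, and construct menus that limit the loss.

\subsection{Observable Seller Type}

The following is Theorem 1 of Bergemann, Brooks, and Morris (2015), applied to each type and averaged.

\begin{claim}\emph{(Observable Type)}
If the designer observes $\theta$, then $(U,\Pi)$ is implementable if and only if $U\ge0$, $\Pi\ge\Pm$, and $U+\Pi\le\Wb$.
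\end{claim}

Thus $G$ is the \emph{first-best buyer surplus}. It is the width of the surplus triangle.

\subsection{Unobservable Seller Type}

Call a finitely supported type distribution \emph{$J$-collapsing} if
\[
\Pm\le\frac{3}{J}\,\Wb\qquad\text{and}\qquad U\le\frac{15}{J}\,\Wb\ \text{ in every equilibrium of every priced menu.}
\]

\begin{proposition}\label{p:collapse}\emph{(Collapse)}
Let $J\ge4$ be an integer.
\begin{enumerate}
\item There is a $J$-collapsing type distribution with $n\le\tow(4J)$ and $v_n/v_1\le\tow(4J)$.
\item Every market $\mu$ with $R(\mu)\le W(\mu)/\tow(4J)$ is the aggregate market of a $J$-collapsing type distribution.
\end{enumerate}
\end{proposition}

Part 2 applies, for example, to the equal-revenue market on $\{1,\dots,n\}$ when $n$ is large. Some condition of this kind is necessary, because $R(\mu)\le\Pm$.

The intuition is as follows. When values are far apart, pricing is a guessing game. The seller earns revenue when she guesses the value, and the buyer earns surplus when she guesses too low. Each of our types spreads most of her surplus over many \emph{background} values. She also has some \emph{outliers}, which have small total weight and each of which is much heavier than those below it.

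Suppose her signal often recommends a discount at a background value. A similar seller with an outlier at that value can pass it off as background, and charge the outlier's value whenever a suspiciously low price is recommended. To deter this, the menu must identify outliers about as often as it lets background buyers trade. But a better-informed seller, whose background looks like these outliers, can then take the same signal and identify her buyers equally often.

We prove Part 1 here. The remaining proofs are in the Appendix.

\begin{proof}[Proof of Part 1]
\emph{Step 1: Weights.} For $\ell=1,\dots,J$ define
\[
K_1=J,\qquad T_\ell=3J^{K_\ell+1},\qquad K_{\ell+1}=K_\ell J^{T_\ell},
\]
and let $m=K_{J+1}$. For $d$ dividing $m$, cut $\{1,\dots,m\}$ into $d$ consecutive intervals of equal length, called $d$-intervals. A \emph{$d$-sample} consists of one point from each $d$-interval, drawn uniformly and independently and listed in increasing order. If $d'$ divides $d$, keeping one uniformly chosen point from each successive run of $d/d'$ points of a $d$-sample yields a $d'$-sample.

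Fix $\ell$ and $t\in\{0,\dots,T_\ell\}$, and write $K=K_\ell$ and $N=KJ^t$. A draw from \emph{class $(\ell,t)$} consists of an $N$-sample $z$, the background, and an independent $K$-sample $o$, the outliers. With $e_i$ the $i$th unit vector in $\mathbb R^m$, its weight vector is
\[
w=\frac1N\sum_{j=1}^N e_{z_j}+\sum_{k=1}^K a_k e_{o_k},\qquad a_k=J^{k-K-1}.
\]
Draw $\ell$ uniformly from $\{1,\dots,J\}$, then $t$ uniformly from $\{0,\dots,T_\ell\}$, and then $w$ from class $(\ell,t)$. We have
\[
\sum_k a_k\le \frac2J,\qquad 1\le\sum_{i=1}^m w_i\le2,\qquad \max_i w_i\le\frac2J,\qquad \omega_i\triangleq\E[w_i]\ge\frac1m .
\]
Also, $m\ge J^{K_J+1}$, so $1/m\le a_k/J$ in every class.

\medskip\noindent\emph{Step 2: Types.} A \emph{ladder} is a list of positive values $y_0,\dots,y_m$ with $y_i\ge 6m\,y_{i-1}$. Fix any ladder. Put $\omega_0=1/(3m)$ and $c=\sum_{i=0}^m\omega_i/y_i$. Type $\theta_w$ assigns probability $w_i/(cy_i)$ to $y_i$ for $i\ge1$ and the remaining probability to $y_0$. This is a probability distribution, because
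\[
c\,y_0\,\theta_w(y_0)=\omega_0+\sum_{i\ge1}(\omega_i-w_i)\frac{y_0}{y_i}\in[0,2\omega_0].
\]
Let $F_y$ be the distribution of $\theta_w$. Its aggregate market is $\mu_y(y_i)=\omega_i/(cy_i)$, $i=0,\dots,m$.

From now on, measure all payoffs in units of $1/c$. Buyers with value $y_i$, $i\ge1$, then contribute $w_i$ to the efficient surplus. At prices on the ladder, the revenue from buyers with value $y_0$ and from buyers who pay less than their value totals at most $2\omega_0+2/(6m)=1/m$. Hence $W(\theta_w)\ge1$ and $R(\theta_w)\le 2/J+1/m\le 3/J$. This gives $\Pm\le3\Wb/J$.

\medskip\noindent\emph{Step 3: Incentive constraints.} Fix a priced menu and an equilibrium. An optimal price lies in the support of the seller's posterior, and hence on the ladder. For $i\ge 1$ with $w_i>0$, let $x_w(s|i)$ be the probability that type $\theta_w$ charges $y_s$ when the value is $y_i$. Set $x_w(\cdot|i)=0$ if $w_i=0$. Let $f(w)$ be her expected fee, and define
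\[
r_w(i)=x_w(i|i),\qquad q_w(i)=\sum_{s\le i}x_w(s|i),\qquad h(w)=\sum_{i\ge1} w_ir_w(i)-f(w).
\]
Her equilibrium payoff is at most $h(w)+1/m$. The buyer surplus she generates is at most $u(w)\triangleq\sum_{i\ge1} w_i\,(q_w(i)-r_w(i))\le2$.

Type $\theta_{w'}$ can choose her signal as $\theta_w$ does, compute the price $y_s$ that $\theta_w$ would set, and charge $y_{\varphi(s)}$ instead. So for every $\varphi:\{0,\dots,m\}\to\{1,\dots,m\}$,
\begin{equation}\label{e:ic}
h(w')+\frac1m\ \ge\ \sum_s w'_{\varphi(s)}\,x_w(s|\varphi(s))-f(w).
\end{equation}
The right side is at least $-f(w)\ge h(w)-2$. Therefore any two values of $h$ differ by at most $3$.

\medskip\noindent\emph{Step 4: Outliers are identified as often as background buyers trade.} Fix $\ell$, $t\ge1$, and $k\le K$, and draw $w$ from class $(\ell,t)$. We build from it a draw $w'$ from class $(\ell,t-1)$.

Keep one uniformly chosen background point from each successive run of $J$. The kept points form the background of $w'$. Independently, choose $j$ uniformly among the indices of the $N/K$ background points in the $k$th $K$-interval. Let $i=z_j$ if $z_j$ is not kept. Otherwise, draw $i$ afresh and uniformly from the $j$th $N$-interval. The outliers of $w'$ are those of $w$, with $o_k$ replaced by $i$.

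Given $j$ and the indices of the kept points, $i$ is uniform on the $j$th $N$-interval and independent of the kept points and of $o$. Since $j$ is independent of the kept indices, $i$ is uniform on the $k$th $K$-interval and independent of the kept points and of $o$. Thus $w'$ is distributed as a draw from class $(\ell,t-1)$.

Let $P$ consist of the kept points and the outliers $o_{k'}$ with $k'>k$. Set $\varphi(s)=s$ for $s\in P$ and $\varphi(s)=i$ otherwise. The sum in \eqref{e:ic} is at least
\[
\frac JN\sum_{j'\text{ kept}}r_w(z_{j'})+\sum_{k'>k}a_{k'}r_w(o_{k'})+a_k\,\mathbf 1\{j\text{ not kept}\}\sum_{s\notin P}x_w(s|z_j).
\]
The outliers in $P$ lie above $z_j$, so the last term is at least
\[
a_k\Big(q_w(z_j)-\mathbf 1\{j\text{ kept}\}-\sum_{j'\text{ kept}}x_w(z_{j'}|z_j)\Big).
\]
Given $(z,o,j)$, each index is kept with probability $1/J$. The expectation of this expression is therefore at least $a_k(\E[q_w(z_j)]-2/J)$.

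Write $H_t=\E[h(w)]$, $\rho_{tk}=\E[r_w(o_k)]$, and $Q_{tk}=\E[q_w(z_j)]$ for the expectations in class $(\ell,t)$. Taking expectations in \eqref{e:ic} gives
\[
H_{t-1}+\frac1m\ \ge\ H_t-\sum_{k'\le k}a_{k'}\rho_{tk'}+a_k\Big(Q_{tk}-\frac2J\Big).
\]
Because $\sum_{k'<k}a_{k'}\le2a_k/J$ and $1/m\le a_k/J$, it follows that
\[
\rho_{tk}\ \ge\ Q_{tk}-\frac5J-\frac{H_{t-1}-H_t}{a_k}.
\]
Average over $t=1,\dots,T_\ell$. The last fraction telescopes, and its average is at most $3/(T_\ell a_1)=1/J$. Let a bar and a subscript $\ell$ denote an expectation in class $(\ell,t)$, averaged over $t=1,\dots,T_\ell$ and, where relevant, over $k$. We have shown that
\begin{equation}\label{e:hide}
\bar\rho_\ell\ \ge\ \bar Q_\ell-\frac6J .
\end{equation}

\medskip\noindent\emph{Step 5: A better-informed type can claim the outliers.} Let $\ell\ge2$, and draw $w$ from a class $(\ell,t)$. The background size $N'$ of any class $(\ell-1,t')$ divides $K_\ell$. Keep one uniformly chosen outlier of $w$ from each successive run of $K_\ell/N'$. Use the kept points as the background of $w'$, and draw the outliers of $w'$ independently. Then $w'$ is a draw from class $(\ell-1,t')$. With $\varphi(s)=s$ for $s\ge1$, inequality \eqref{e:ic} gives
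\[
h(w')+\frac1m\ \ge\ \frac1{N'}\sum_{k\text{ kept}}r_w(o_k)-f(w).
\]
Taking expectations and averaging over $t,t'\ge1$,
\begin{equation}\label{e:claim}
\bar H_{\ell-1}+\frac1J\ \ge\ \bar\rho_\ell-\bar f_\ell .
\end{equation}

\medskip\noindent\emph{Step 6: Summing along the chain.} For every draw,
\[
h(w)+u(w)+f(w)=\sum_{i\ge1}w_iq_w(i)\le\frac1N\sum_jq_w(z_j)+\frac2J .
\]
Hence $\bar H_\ell+\bar u_\ell+\bar f_\ell\le\bar Q_\ell+2/J$. Combining this with \eqref{e:hide} and \eqref{e:claim}, the fees cancel and
\[
\bar u_\ell\ \le\ \bar H_{\ell-1}-\bar H_\ell+\frac9J\qquad(\ell=2,\dots,J).
\]
These bounds sum to at most $3+9$, and $\bar u_1\le2$. The classes with $t=0$ contribute at most $2/(T_1+1)\le1/J$ to expected buyer surplus. Thus $U\le 15/J\le15\Wb/J$, and $F_y$ is $J$-collapsing for every ladder $y$.

It remains to bound the size. For $K=K_\ell\ge J\ge4$ we have $\log_2K_{\ell+1}\le K^{K+3}\le2^{2^K}$. Since $K_1\le\tow(J-2)$, this gives $m\le\tow(4J-2)$. The ladder $y_i=(6m)^i$ has $m+1$ values and ratio $(6m)^m$. Both numbers are at most $2^{2^m}\le\tow(4J)$.
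\end{proof}

\subsection{Prior-Free Menus}

We now show what the designer can secure. Call a menu \emph{prior-free} if it does not depend on $F$. Let $U(\theta)$ be the buyer surplus generated by type $\theta$.

Our menus ask the seller for a forecast $g$, which is a distribution over values. The signal sometimes certifies the buyer's value $v$, with probability proportional to $g_v^\alpha$ for a small $\alpha>0$. This rewards an accurate forecast. At other times it reports a \emph{label}, which is either the true value or a decoy drawn using $g$. If the forecast is accurate, the seller cannot tell decoys from true labels, and she does not price above the label. Buyers whose decoy is below their value receive a discount.

\begin{proposition}\label{p:dispersed}\emph{(Dispersed Beliefs)}
Let $\varepsilon\in(0,1)$. For every $V$ there is a prior-free menu such that, in every equilibrium,
\[
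R(\theta)\le\frac{(\varepsilon/9)^6}{2\ln n}\,W(\theta)\qquad\text{implies}\qquad U(\theta)\ge(1-\varepsilon)W(\theta).
\]
\end{proposition}

In general, the reward for accuracy can be too small. A seller with a few heavy values may prefer to supply useless decoys and keep charging those values. To prevent this, we let her list a limited number of values that will always be certified. She has little to gain from bad decoys once her heaviest values are on the list.

A list of length $d^4$ allows the designer to serve the buyers whose values rank, by weight, between $2d^4$ and $2^d$. The designer does not know which range matters, so he draws $d$ at random. About $\log^*n$ ranges cover all but a bounded number of ranks, and a public signal takes care of those.

\begin{proposition}\label{p:guarantee}\emph{(Guarantee)}
For every $\gamma\in(0,1)$ there is $c(\gamma)>0$ with the following property. For every $V$ there is a prior-free menu such that, in every equilibrium,
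\[
R(\theta)\le(1-\gamma)W(\theta)\qquad\text{implies}\qquad U(\theta)\ge\frac{c(\gamma)}{\log^*\min\{n,\,v_n/v_1\}}\,W(\theta).
\]
\end{proposition}

\subsection{Worst-Case Characterization}

Let $U^*(F)$ be the supremum of buyer surplus over menus and equilibria. Define
\[
\kappa_\gamma(n)=\inf\big\{U^*(F)/G\ :\ |V|\le n,\ G\ge\gamma\Wb\big\}.
\]
This is the fraction of the first-best buyer surplus that is sure to survive private information. We hold $\gamma$ fixed to isolate the effect of the number of values.

\begin{corollary}\label{c:rate}\emph{(Cost of Private Information)}
For every $\gamma\in(0,1)$,
\[
\kappa_\gamma(n)=\Theta\!\left(\frac1{\log^*n}\right)\qquad\text{as }n\to\infty .
\]
The same holds if the designer may use priced menus, if he must use a prior-free menu, or if the restriction $|V|\le n$ is replaced by a bound of $n$ on the ratio of the highest value to the lowest.
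\end{corollary}

In the worst case, neither knowledge of the type distribution nor the ability to charge for data improves the guarantee by more than a constant factor.

\section{Implications}

\subsection{The Trade-off Between Buyer Protection and Efficiency}

One might hope to protect the buyer by tolerating some inefficiency. Proposition \ref{p:collapse} shows that no amount of inefficiency need suffice. Under a $J$-collapsing distribution, revealing the value with a suitable probability, and otherwise revealing nothing, implements any profit between $\Pm$ and $\Wb$. Yet every implementable outcome gives the buyer at most $15\Wb/J$. The implementable set is therefore within $15\Wb/J$ of the segment $\{0\}\times[\Pm,\Wb]$ in Hausdorff distance. The designer controls how much surplus is created, but almost all of it goes to the seller.

\subsection{Third-party Data}

Take a market covered by Part 2 of Proposition \ref{p:collapse}, and interpret the seller's type as data acquired from a third party. Used alone, this data raises her profit by at most $3\Wb/J$. Its effect on data policy is much larger. Without it, the designer can make trade efficient while holding her profit to $R(\mu)\le3\Wb/J$. With it, every efficient outcome gives her at least $(1-15/J)\Wb$. The stand-alone value of a seller's data can thus be a poor measure of what it costs consumers.

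\section{Conclusion}

With many values, private information can remove almost all of the buyer's gains from data, whatever menu the designer offers. Complete collapse requires extremely dispersed markets, and Proposition \ref{p:guarantee} shows that this requirement cannot be avoided. The best worst-case guarantee is of order $1/\log^*n$, and a prior-free menu attains it.

Our results concern the worst case. They do not describe the implementable set for a given type distribution, and we have not optimized the constants. We also leave open the corresponding rate for a single public signal.

\section*{References}
\begingroup
\small\setlength{\parindent}{0pt}\setlength{\parskip}{4pt}

\textsc{Arieli, I., Y. Babichenko, O. Madmon, and M. Tennenholtz} (2024): ``Robust Price Discrimination,'' arXiv:2401.16942.

\textsc{Bergemann, D., A. Bonatti, and A. Smolin} (2018): ``The Design and Price of Information,'' \emph{American Economic Review}, 108, 1--48.

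\textsc{Bergemann, D., B. Brooks, and S. Morris} (2015): ``The Limits of Price Discrimination,'' \emph{American Economic Review}, 105, 921--957.

\textsc{Bun, M., K. Nissim, U. Stemmer, and S. Vadhan} (2015): ``Differentially Private Release and Learning of Threshold Functions,'' \emph{Proceedings of FOCS}.

\textsc{Candogan, O. and P. Strack} (2023): ``Optimal Disclosure of Information to Privately Informed Agents,'' \emph{Theoretical Economics}, 18, 1225--1269.

\textsc{Cummings, R., N. R. Devanur, Z. Huang, and X. Wang} (2020): ``Algorithmic Price Discrimination,'' \emph{Proceedings of SODA}.

\textsc{Deng, Y., Y. Li, W. Tang, and H. Zhang} (2026): ``The Limits of Price Discrimination with a Bayesian Seller,'' arXiv:2607.12615.

\textsc{Gneiting, T. and A. E. Raftery} (2007): ``Strictly Proper Scoring Rules, Prediction, and Estimation,'' \emph{Journal of the American Statistical Association}, 102, 359--378.

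\textsc{Guo, Y. and E. Shmaya} (2019): ``The Interval Structure of Optimal Disclosure,'' \emph{Econometrica}, 87, 653--675.

\textsc{Ichihashi, S. and A. Smolin} (2025): ``Data Provision to an Informed Seller,'' \emph{Games and Economic Behavior}, 153, 131--144; arXiv:2204.08723.

\textsc{Kolotilin, A., T. Mylovanov, A. Zapechelnyuk, and M. Li} (2017): ``Persuasion of a Privately Informed Receiver,'' \emph{Econometrica}, 85, 1949--1964.

\textsc{Lewis, T. R. and D. E. M. Sappington} (1994): ``Supplying Information to Facilitate Price Discrimination,'' \emph{International Economic Review}, 35, 309--327.

\textsc{Szemer\'edi, E.} (1978): ``Regular Partitions of Graphs,'' in \emph{Probl\`emes Combinatoires et Th\'eorie des Graphes}, CNRS, 399--401.

\textsc{Yang, K. H.} (2022): ``Selling Consumer Data for Profit: Optimal Market-Segmentation Design and Its Consequences,'' \emph{American Economic Review}, 112, 1364--1393.

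\endgroup

\section*{Appendix: Proofs Omitted from the Main Text}

\begin{proof}[Proof of Proposition \ref{p:collapse}, Part 2]
We write $\mu$ as a mixture of the ladder markets $\mu_y$ from Part 1. Let $\nu(v)=v\mu(v)/W(\mu)$, and let $\chi$ be the quantile function of $\nu$. Put $\Omega=\sum_{i=0}^m\omega_i\le3$. For $\xi\in(0,1)$ and $i=0,\dots,m$, define
\[
y_i(\xi)=\chi\Big(\frac{\sum_{j<i}\omega_j+\xi\,\omega_i}{\Omega}\Big).
\]
Every $\omega_i$ is at least $1/(3m)$, so consecutive arguments of $\chi$ differ by at least $1/(9m)$. Hence $\nu([y_{i-1}(\xi),y_i(\xi)])\ge1/(9m)$. On the other hand, for every $p>0$,
\[
\nu([p,6mp])\le\frac{6mp\,\mu(\{v\ge p\})}{W(\mu)}\le\frac{6m}{\tow(4J)}<\frac1{9m},
\]
because $\tow(4J)\ge2^{2^m}>54m^2$. So $y(\xi)$ is a ladder for every $\xi$.

By construction, $\nu(v)=\Omega^{-1}\int_0^1\sum_i\omega_i\mathbf 1\{y_i(\xi)=v\}\,d\xi$. Multiplying by $W(\mu)/v$ expresses $\mu$ as a mixture of the markets $\mu_{y(\xi)}$. Only finitely many distinct ladders occur. Let $F$ be the same mixture of the distributions $F_{y(\xi)}$, so that its aggregate market is $\mu$.

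An equilibrium under $F$ restricts to an equilibrium under each component. The quantities $U$, $\Pm$, and $\Wb$ are linear in the mixture, and each component is $J$-collapsing. Hence so is $F$.
\end{proof}

The positive results use the following properties of the scoring rule. We write $\TV$ for total variation distance and $w(I)=\sum_{k\in I}w_k$.

\begin{lemma}\label{l:score}\emph{(Scoring)}
Let $w\ne0$ be a nonnegative vector and $\alpha\in(0,1/2]$. Put
\[
S=\Big(\sum_kw_k^{1/(1-\alpha)}\Big)^{1-\alpha},\qquad g^*_k=(w_k/S)^{1/(1-\alpha)} .
\]
Then $g^*$ is a distribution, $\sum_kw_k(g_k^*)^\alpha=S$, and $w_k\ge Sg_k^*$. Moreover, $w(I)\le S|I|^\alpha$ for every set $I$, and for every distribution $g$,
\[
S-\sum_kw_kg_k^\alpha\ \ge\ \alpha S\,\TV(g,g^*)^2 .
\]
\end{lemma}

\begin{proof}
The first three statements follow from the definition of $S$ and from $w_k=S(g_k^*)^{1-\alpha}$. The fourth is H\"older's inequality. The weighted inequality of arithmetic and geometric means gives
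\[
(g_k^*)^{1-\alpha}g_k^\alpha\le(1-2\alpha)g_k^*+2\alpha\sqrt{g_k^*g_k}.
\]
Summing, $\sum_kw_kg_k^\alpha\le S\big(1-\alpha\sum_k(\sqrt{g_k^*}-\sqrt{g_k})^2\big)$. By the Cauchy--Schwarz inequality, $\TV(g,g^*)^2\le\sum_k(\sqrt{g_k^*}-\sqrt{g_k})^2$.
\end{proof}

Each menu below is indexed by a compact set on which profit is continuous, so optimal choices exist. An optimal mixed strategy is a mixture of optimal pure strategies, so it suffices to consider pure ones. We fix a type $\theta$ and choose units so that $W(\theta)=1$. The menus do not depend on this normalization.

\begin{proof}[Proof of Proposition \ref{p:dispersed}]
Let $\lambda=\varepsilon/9$ and $\alpha=\lambda/\ln n$. The seller chooses $g\in\Delta(V)$. Let $\hat g$ be $g$ conditioned on its lowest fraction $\lambda$ of mass, splitting an atom if necessary, so that $\hat g\le g/\lambda$. At value $v$, her signal reports
\begin{itemize}
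\item ``certain $v$'' with probability $\lambda g_v^\alpha$;
\item ``label $v$'' with probability $\lambda$;
\item ``label $s$,'' with a decoy $s$ drawn from $\hat g$, with probability $1-2\lambda$;
\item ``null'' with the remaining probability $\lambda(1-g_v^\alpha)$.
\end{itemize}
The seller does not observe whether a label is a decoy.

Put $w_v=v\theta(v)$ and $\rho=R(\theta)\le\lambda^6/(2\ln n)$, and define $S$ and $g^*$ as in Lemma \ref{l:score}. Then $S\ge n^{-\alpha}\ge1-\lambda$. Since $w\ge Sg^*$, we also have $\TV(g^*,w)\le\lambda$.

Fix an optimal choice of $g$ and prices. Let $D$ be the set of $s$ such that the price after ``label $s$'' exceeds $s$. Decoys and the null report together yield revenue at most $\rho$. Her profit is therefore at most
\[
\lambda\sum_vw_vg_v^\alpha+\lambda(1-w(D))+\rho .
\]
By choosing $g^*$ and charging the reported value, she could earn at least $\lambda S+\lambda$. By Lemma \ref{l:score},
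\[
w(D)+\alpha S\,\TV(g,g^*)^2\le\rho/\lambda .
\]
As $S\ge1/2$, we obtain $\TV(g,g^*)\le\lambda^2$ and $g^*(D)\le w(D)/S\le\lambda^2$. Thus $\hat g(D)\le2\lambda$.

Let $\bar s$ be the highest point in the support of $\hat g$. Values below $\bar s$ have $g$-mass at most $\lambda$, and hence $w$-mass at most $3\lambda$. Values in $[\bar s,\bar s/\lambda]$ have $w$-mass at most $\rho/\lambda\le\lambda$. A buyer with any higher value $v$ receives a decoy outside $D$ with probability at least $(1-2\lambda)^2$, and then pays at most $\bar s\le\lambda v$. Therefore
\[
U(\theta)\ge(1-4\lambda)(1-2\lambda)^2(1-\lambda)\ge1-9\lambda.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:guarantee}]
\emph{Step 1: Bands.} Let $\eta=\gamma/4$. For an integer $k$, \emph{band $k$} is the interval $[(1+\eta)^k,(1+\eta)^{k+1})$. Consider only the bands that meet $V$, and let $b$ be their number. All signals below depend on the value only through its band.

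For a set $A$ of bands, let $\theta^A$ be the unnormalized restriction of $\theta$ to $A$. Put $w_k=R(\theta^{\{k\}})$. Let $w_{(1)}\ge w_{(2)}\ge\dots$ be these numbers in decreasing order, followed by zeros. We use three facts.
\begin{enumerate}
\item[(a)] $w_k\le W(\theta^{\{k\}})\le(1+\eta)w_k$. In particular, $\sum_kw_k\le1$.
\item[(b)] $R(\theta^A)\le(3/\eta)\max_{k\in A}w_k$.
\item[(c)] If the buyers in band $k$ face a price below $(1+\eta)^{k-1}$, their surplus is at least $\eta w_k/2$.
\end{enumerate}
Fact (a) follows by pricing at the bottom of the band. For (b), a price in band $k$ earns at most $w_k$ from that band and at most $(1+\eta)^{k+1-j}w_j$ from band $j>k$, and the coefficients sum to at most $2+1/\eta$. For (c), each such buyer keeps at least a fraction $\eta/(1+\eta)$ of his value.

\medskip\noindent\emph{Step 2: The menu $\mathcal M_d$.} Fix an integer $d\ge2$ and put $\alpha=1/d$. The seller chooses a list $L$ of at most $d^4$ bands and a distribution $g$ over bands. If the buyer's band $k$ is in $L$, the signal reports ``certain $k$.'' Otherwise, it reports
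\begin{itemize}
\item ``certain $k$'' with probability $g_k^\alpha/3$;
\item ``label $k$'' with probability $1/3$;
\item ``label $s$,'' with a decoy $s$ drawn from $g$, with probability $1/3$;
\item ``null'' with the remaining probability $(1-g_k^\alpha)/3$.
\end{itemize}
We claim that every optimal choice from $\mathcal M_d$ gives buyer surplus
\begin{equation}\label{e:level}
U_d\ \ge\ \frac{\eta}{36}\sum_{2d^4<j\le2^d}w_{(j)}-\frac{50}{d}.
\end{equation}

Fix an optimal choice of $L$, $g$, and prices. Let $B=\{k:w_k>d^{-2}\}$, so $|B|\le d^2$. Let $A$ be the set of bands outside $L\cup B$. It omits at most $2d^4$ bands. If $w(A)=0$, then \eqref{e:level} is trivial. Otherwise, define $S$ and $g^*$ by applying Lemma \ref{l:score} to $w$ with the entries outside $A$ set to zero. Taking $I$ in that lemma to be the $2^d$ heaviest bands in $A$, or all of $A$ if it has fewer, gives
\begin{equation}\label{e:norm}
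2S\ \ge\sum_{2d^4<j\le2^d}w_{(j)} .
\end{equation}

Let $D$ be the set of $s\in A$ such that the price after ``label $s$'' lies above band $s$. Buyers in $L\cup B$ yield revenue at most $w(L\cup B)$. Buyers in $A$ yield at most $R(\theta^A)/3$ through decoys, and at most as much again through the null report. By (b), the seller's profit is at most
\[
w(L\cup B)+\frac13\Big(\sum_{k\in A}w_kg_k^\alpha+w(A)-w(D)\Big)+\frac2{\eta d^2}.
\]

She could instead list $L\cup B$, dropping its lightest members if it has more than $d^4$. At most $d^2$ bands are dropped, and their average weight is at most $d^{-4}$. She could also choose $g^*$ and always charge the best price for the reported band. This earns at least
\[
w(L\cup B)-\frac1{d^2}+\frac13\big(S+w(A)\big).
\]
Comparing the two expressions and using Lemma \ref{l:score},
\[
w(D)+\alpha S\,\TV(g,g^*)^2\ \le\ \Delta\triangleq\frac9{\eta d^2}.
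\]

Suppose that $S\ge100\,d\,\Delta$. Then $\TV(g,g^*)\le1/10$. Since $g_k^*\le w_k/S$, we also have $g^*(D)\le1/200$ and $\max_kg_k^*\le1/200$. For independent $k$ and $s$ drawn from $g^*$, the event $|s-k|\le1$ has probability at most $3/200$. By symmetry, the event
\[
\mathcal E=\{s\in A\setminus D\ \text{ and }\ s\le k-2\}
\]
has probability at least $\frac12(1-\frac3{200})-\frac1{200}$. If $s$ is drawn from $g$ instead, $\mathcal E$ still has probability at least $1/3$.

A buyer in band $k\in A$ who receives a decoy $s\in A\setminus D$ with $s\le k-2$ faces a price below $(1+\eta)^{k-1}$. By (c) and $w_k\ge Sg_k^*$,
\[
U_d\ \ge\ \sum_{(k,s)\in\mathcal E}\frac{\eta Sg_k^*}{2}\cdot\frac{g_s}{3}\ \ge\ \frac{\eta S}{18}.
\]
Whether or not $S\ge100\,d\,\Delta$, we thus have $U_d\ge\frac\eta{18}(S-100\,d\,\Delta)=\frac{\eta S}{18}-\frac{50}d$. Together with \eqref{e:norm}, this proves \eqref{e:level}.

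\medskip\noindent\emph{Step 3: Types with substantial weight on light bands.} Let $d_1$ be the least power of two with $d_1\ge57600/(\eta\gamma)$, and let $d_{\ell+1}=2^{d_\ell/8}$. Then
\[
d_{\ell+1}\ge2d_\ell,\qquad 2d_{\ell+1}^4\le2^{d_\ell},\qquad d_{\ell+1}/16\ge2^{d_\ell/16}.
\]
Let $M=\max\{1,\log^*b\}$. The last inequality gives $d_{M+1}\ge\tow(M)\ge b$. So the ranges in \eqref{e:level} for $d_1,\dots,d_M$ cover all ranks $j\le b$ above $j_0\triangleq2d_1^4$. If $\sum_{j>j_0}w_{(j)}>\gamma/8$, then
\begin{equation}\label{e:light}
\sum_{\ell=1}^MU_{d_\ell}\ \ge\ \frac{\eta\gamma}{288}-\frac{100}{d_1}\ \ge\ \frac{\eta\gamma}{576}.
\end{equation}

\medskip\noindent\emph{Step 4: The remaining types.} Suppose that $\sum_{j>j_0}w_{(j)}\le\gamma/8$ and $R(\theta)\le1-\gamma$. Call band $k$ \emph{heavy} if $w_k\ge\tau\triangleq\gamma/(8j_0)$. The other bands have total weight at most $\gamma/4$, so by (a) they contribute at most $\gamma/2$ to $W(\theta)$. If the heavy bands all lay in $\{k,k+1\}$ for some $k$, the price $(1+\eta)^k$ would earn at least
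\[
\frac{1-\gamma/2}{(1+\eta)^2}\ge(1-\gamma/2)^2>1-\gamma,
\]
a contradiction. Hence there are heavy bands $i$ and $k$ with $k\ge i+2$.

Consider the following public signal. Draw and announce a random set $X$ that contains each band independently with probability $\beta=\tau/8$. Mark the buyer for sure if his band is in $X$, and with probability $\beta$ otherwise. Tell the seller whether he is marked.

By independence and Markov's inequality, with probability at least $\beta/2$ we have both $i\in X$ and $w(X\setminus\{i\})\le\tau/2$. In that event, the best price for band $i$ earns at least $\tau$ from marked buyers. Any price above band $i$ earns at most $\tau/2+\beta<\tau$ from them. Marked buyers therefore face a price below $(1+\eta)^{i+1}$. Buyers in band $k$ are marked with probability at least $\beta$. By (c), this signal gives buyer surplus at least
\begin{equation}\label{e:heavy}
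\frac\beta2\cdot\beta\cdot\frac{\eta\tau}2 .
\end{equation}

\medskip\noindent\emph{Step 5: The combined menu.} The seller chooses one signal from each of $\mathcal M_{d_1},\dots,\mathcal M_{d_M}$. With probability $1/2$, the designer runs the public signal of Step 4. Otherwise he runs one of her $M$ choices, selected uniformly. He tells her which signal was run. This procedure defines a prior-free menu.

Profit is additive across the branches, so an optimal choice is optimal in each branch. Buyer surplus is nonnegative in each branch. By \eqref{e:light} and \eqref{e:heavy}, every type with $R(\theta)\le1-\gamma$ has
\[
U(\theta)\ \ge\ \frac1M\min\Big\{\frac{\eta\gamma}{1152},\ \frac{\beta^2\eta\tau}8\Big\}.
\]
The minimum depends only on $\gamma$. Finally, $b\le n$ and $b\le2+\ln(v_n/v_1)/\ln(1+\eta)$. So $M$ is at most $\log^*\min\{n,v_n/v_1\}$ times a constant that depends only on $\gamma$.
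\end{proof}

\begin{proof}[Proof of Corollary \ref{c:rate}]
Suppose that $G\ge\gamma\Wb$. Types with $R(\theta)>(1-\gamma/2)W(\theta)$ contribute at most $\gamma\Wb/2$ to $G$. The other types therefore account for at least $\gamma\Wb/2$ of the efficient surplus. Proposition \ref{p:guarantee}, applied with $\gamma/2$, gives a prior-free menu with
\[
U\ \ge\ \frac{\gamma\,c(\gamma/2)}{2\log^*n}\,\Wb\ \ge\ \frac{\gamma\,c(\gamma/2)}{2\log^*n}\,G
\]
whenever the number of values, or the ratio of the highest value to the lowest, is at most $n$.

For the upper bound, let $J=\lfloor(\log^*n-1)/4\rfloor$, so that $\tow(4J)<n$. For large $n$, Part 1 of Proposition \ref{p:collapse} gives a type distribution that satisfies both size restrictions and has $G\ge(1-3/J)\Wb\ge\max\{\gamma,1/2\}\Wb$. Under it, every priced menu yields $U\le30\,G/J$.
\end{proof}

\end{document}
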